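# Walking to infinity on the primes with a bounded number of digit changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every base there is an infinite sequence of primes in which each term arises from the preceding one by adding one digit and changing a bounded number of others. If the bound is large enough, all but an arbitrarily small proportion of the primes can be reached from 2 in this way.

## 0. Introduction

This paper concerns the digital form of the moat problem: can one walk to infinity on the primes if each step may alter only a bounded number of digits? For steps of bounded Euclidean length the answer is negative in $\mathbb Z$ and, by the recent preprint [O], in $\mathbb Z[i]$. We show that for digits it is positive.

Fix a base $b\ge2$. For primes $p,q$, call $p\to q$ a *left $K$-step* if $q$ has one digit more than $p$ and is obtained by writing a digit at the left end of $p$ and then changing at most $K$ digits. *Right $K$-steps* are defined likewise.

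**Theorem 1.** *For every $b\ge2$ and $\varepsilon>0$ there is $K=K(b,\varepsilon)$ with the following property. For every $n\ge3$, all but at most a proportion $\varepsilon$ of the primes with $n$ digits can be reached from 2 by left $K$-steps. The same holds for right $K$-steps.*

Count missing leading digits as zeros. By König's lemma we obtain

**Corollary 2.** *In every base there are a constant $K$ and primes $2=p_1<p_2<\cdots$ such that $p_{i+1}$ has one digit more than $p_i$ and differs from it in at most $K$ places. Moreover, the graph joining primes at Hamming distance at most $K$ has an infinite component, whose lower density in the primes tends to 1 as $K\to\infty$.*

The graph with $b=2$, $K=1$ was introduced by Paulsen [P] for his prime number maze. An infinite path in it would give infinitely many pairs of primes differing by a power of 2, which is not known. Miller et al. [M] study the related conjecture that one can walk to infinity by inserting one digit at a time. They construct infinite walks in which an unbounded number of digits is appended at each step. They also prove that in base 2 appending at most two digits on the right is not enough. Maynard's theorem [Ma] yields arbitrarily large finite sets of primes at mutual distance 2, while by [Tao] a positive proportion of the primes become composite when any one digit is changed. We know of no earlier infinite walk with bounded steps, in any base.

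The closest positive result is Gallagher's theorem [Ga] that all but a proportion $\varepsilon$ of the odd integers are sums of a prime and $O_\varepsilon(1)$ powers of 2. A statement of this type does not exclude a moat. The cube $\{0,1\}^n$ is cut in two by $K$ middle layers, whose measure is only $O(K/\sqrt n)$. Nor can a loss of $\varepsilon$ be afforded at each of infinitely many steps. We therefore show that the exceptional set is thin at every scale (§5) and that its effect is repaired as the walk proceeds (§6). This is a renormalization argument of the kind used in percolation theory.

The arithmetic input is Proposition 3, on the Fourier–Walsh spectrum of $\Lambda$ up to level $cn$. Such spectra were studied by Green [Gr] and Bourgain [B1] for the Möbius function, and in [B2] for $\Lambda$ up to level $n^{4/7}(\log n)^{-2}$. We use their passage from Walsh functions to exponential sums, and their separation of the part of a modulus that is coprime to the base. Lemma 1 and the window argument in Lemma 5 are adapted from [B3]. Averaging $\Lambda$ over digit changes to get a function bounded in $L^2$ is a device from [B2].

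Our $K$ is large and, because of Siegel's theorem, ineffective. The case $K=1$ and the conjecture on pure insertions remain open.

## 1. Preliminaries

Implied constants depend only on $b$. Let $n$ be large and $N=b^n$. We write $e(\alpha)=e^{2\pi i\alpha}$, $\|\alpha\|$ for the distance to $\mathbb Z$, and $c_r$ for the Ramanujan sum. Put $\vartheta(y)=\log y$ for prime $y$ and $\vartheta(y)=0$ otherwise.

Identify $\Omega=\{0,\dots,N-1\}$ with $(\mathbb Z/b)^n$ by $x=\sum x_jb^j$, and let $d$ be the Hamming distance. A *block* is a set of consecutive positions. A *cube* $Q$ is obtained by prescribing the digits outside a set $J$, its *free set*. The notations $\mathbb E_Q$, $|A|_Q$ and $\|f\|_Q=(\mathbb E_Q|f|^2)^{1/2}$ refer to the uniform probability measure on $Q$.

A function on $Q$ expands in the characters
$$w_\xi(x)=e\Big(\frac1b\sum_{j\in J}\xi_jx_j\Big),\qquad \xi\in(\mathbb Z/b)^J.$$
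The *level* of $\xi$ is its number of nonzero coordinates. A function *has levels $\ge s$* if only such $\xi$ occur in it. On $\Omega$, let $\Pi_s$ be the projection onto levels $\le s$.

Let $\Theta(Y)$ be the set of $\theta\in\mathbb Q/\mathbb Z$ whose denominator $r(\theta)$ is at most $Y$ and coprime to $b$. This set has at most $Y^2$ elements, is $Y^{-2}$-separated, and is permuted by multiplication by $b$. Suppose the free set of $Q$ contains a block of length $\ell$, where $Y^2\le b^\ell$. Summing first over this block, the large sieve and the geometric series give
$$\Big\|\sum_{\theta\in\Theta(Y)}\gamma_\theta e(\theta x)\Big\|_Q^2\le2\sum|\gamma_\theta|^2,\tag{1.1}$$
$$|\mathbb E_Q\,e(\theta x)|\le Yb^{-\ell}\qquad(0\ne\theta\in\Theta(Y)).\tag{1.2}$$

**Lemma 1.** *If $\xi$ has level $t$, then*
$$\int_0^1\Big|\sum_{x\in\Omega}w_\xi(x)e(\alpha x)\Big|\,d\alpha\le\Big(\frac{Cn}{t+1}\Big)^{t+1}.$$

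*Proof.* The sum factors over the digits. The positions with $\xi_j=0$ form $t+1$ possibly empty blocks, starting at $j_0=0,j_1,\dots,j_t$ and of lengths $s_0,\dots,s_t$. With $D_M(\alpha)=\sum_{0\le v<M}e(v\alpha)$, the integrand is at most $b^t\prod_i|D_{b^{s_i}}(b^{j_i}\alpha)|$. For 1-periodic $G\ge0$,
$$\int_0^1|D_M(\alpha)|G(M\alpha)\,d\alpha=\int_0^1G(\beta)\frac1M\sum_{0\le v<M}\Big|D_M\Big(\frac{\beta+v}M\Big)\Big|\,d\beta\ll(1+\log M)\int_0^1G .$$
Removing the factors one at a time gives the bound $C^{t+1}\prod(1+s_i)$. Since $\sum(1+s_i)=n+1$, the arithmetic–geometric mean inequality finishes the proof. ∎

**Lemma 2.** *Let a family of disjoint blocks of equal length lie in the free set of $Q$. Suppose every $\xi$ occurring in $F$ is nonzero on at least a proportion $\alpha$ of their union. Let $J'$ be the union of $t$ of the blocks, chosen at random. Let $Q'\subset Q$ be the cube with free set $J'$ whose other digits are chosen at random. Then, for $\tau>0$, we can write $F=H+E$ on $Q'$, where $H$ has levels $\ge(\alpha-\tau)|J'|$ and*
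$$\mathbb E\|E\|_{Q'}^2\le e^{-2\tau^2t}\|F\|_Q^2 .$$

*Proof.* Let $E$ collect the terms $\hat F(\xi)w_\xi$ with fewer than $(\alpha-\tau)|J'|$ nonzero coordinates in $J'$. For fixed $J'$, the mean of $\|E\|^2_{Q'}$ is the sum of the corresponding $|\hat F(\xi)|^2$. A given $\xi$ is among them with probability at most $e^{-2\tau^2t}$, by Hoeffding's inequality for sampling without replacement [H]. ∎

For $A\subset(\mathbb Z/b)^s$, let $|A|$ be its normalized measure and $\partial A$ the set of points at distance exactly 1 from $A$.

**Lemma 3.** $|\partial A|\gg|A|(1-|A|)/\sqrt s$.

*Proof.* For $b=2$, let $h(x)$ be the number of neighbors in $A$ of a point $x\notin A$, and put $h=0$ on $A$. Talagrand's inequality [Tal] gives $\mathbb E\sqrt h\gg|A|(1-|A|)$, and $h\le s1_{\partial A}$.

In general, choose independent uniform $x,y\in(\mathbb Z/b)^s$. For $z\in\{0,1\}^s$, let $\phi(z)_j$ be $x_j$ or $y_j$ according as $z_j=0$ or $1$. Put $\alpha=|\phi^{-1}(A)|$. The proportion of $z$ with $\phi(z)\in A$ and $\phi(\mathbf 1-z)\notin A$ is at most $\min(\alpha,1-\alpha)$, and its expectation is $|A|(1-|A|)$. Also $\phi$ maps $\partial\phi^{-1}(A)$ into $\partial A$, and each $\phi(z)$ is uniform. Apply the binary case and average. ∎

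Put $R=n^{100}$ and
$$\Lambda_b(y)=\frac b{\varphi(b)}1_{(y,b)=1},\qquad \Lambda^\sharp(y)=\Lambda_b(y)\sum_{r\le R,\ (r,b)=1}\frac{\mu(r)}{\varphi(r)}c_r(y).\tag{1.3}$$
The next two sections prove

**Proposition 3.** *There is $c=c(b)\in(0,1)$ such that*
$$\big\|\Pi_{cn}\big[(\Lambda-\Lambda^\sharp)(N+\cdot)\big]\big\|_\Omega\ll n^{-5}.$$

## 2. Minor Arcs Contribution

We use small constants $\lambda,\delta,c$, to be fixed in this order, with $\delta\le1/100$. Set
$$w=\lfloor\delta n\rfloor,\qquad B=2^w,\qquad W=b^w,\qquad M=\lfloor N/W^4\rfloor,$$
so that $B\le W\le N^\delta$. Let $f=\Lambda1_{[1,3N]}$ and define on $\mathbb Z$
$$F_\theta(y)=\frac1M\sum_{0\le t<M}f(y+Wt)e(-\theta Wt),\qquad F=f-\sum_{\theta\in\Theta(B)}F_\theta.\tag{2.1}$$
Writing $S_F(\alpha)=\sum_yF(y)e(-\alpha y)$, we have $S_F=(1-\Psi)S_f$, where
$$\Psi(\alpha)=\sum_{\theta\in\Theta(B)}\frac1M\sum_{0\le t<M}e\big(W(\alpha-\theta)t\big).$$
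For all but at most one $\theta$ we have $\|W(\alpha-\theta)\|\ge1/(2B^2)$. These $\theta$ contribute at most $B^4/M\ll B^{-2}$ in total. In particular $\Psi\ll1$.

Given $\alpha$, choose a reduced fraction $a/q$ with $q\le N/B$ and $|\alpha-a/q|\le B/(qN)$. If $q>B$, Vinogradov's bound [D, §25] gives
$$S_f(\alpha)\ll\big(Nq^{-1/2}+N^{4/5}+(Nq)^{1/2}\big)n^4\ll n^4NB^{-1/2}.$$
If $q\le B$, write $q=q_1r$, where $r$ is the largest divisor of $q$ coprime to $b$. No exponent in the factorization of $q_1$ exceeds $w$, so $q_1\mid W$. Hence $\|W(\alpha-\theta)\|\le WB/N$ for some $\theta\in\Theta(B)$, and
$$\Psi(\alpha)=1+O(MWB/N+B^{-2})=1+O(B^{-2}).$$
In both cases,
$$S_F(\alpha)\ll n^4NB^{-1/2}.\tag{2.2}$$

By Parseval's identity and Lemma 1, each coefficient of $F(N+\cdot)$ of level at most $cn$ is $O(n^4B^{-1/2}(C/c)^{cn+1})$. There are at most $(eb/c)^{cn}$ such coefficients. If $c$ is small in terms of $\delta$ and $b$, it follows that
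$$\|\Pi_{cn}[F(N+\cdot)]\|_\Omega\le B^{-1/4}.\tag{2.3}$$

## 3. Major Arcs Analysis

We need two facts about the nontrivial zeros $\rho=\beta+i\gamma$ of the $L$-functions modulo $q\ge3$.

By [Mo, Theorem 12.1], the total number of zeros with $\beta\ge\sigma$ and $|\gamma|\le T$, where $T\ge2$, is
$$\ll(qT)^{3(1-\sigma)}(\log qT)^{14}.\tag{3.1}$$
For $\sigma<1/2$ this is the trivial bound.

By [I, Theorem 2], with $\mathcal L=\log q(|\gamma|+3)$, every zero other than a possible real zero of a real character satisfies
$$1-\beta\gg\Big(\sum_{p\mid q}\log p+(\mathcal L\log2\mathcal L)^{3/4}\Big)^{-1}.\tag{3.2}$$

**Lemma 4.** *Let $\theta\in\Theta(B)$, $r=r(\theta)$ and $N\le y<2N$. Then*
$$F_\theta(y)\ll n^{14}r^{-2/5}.\tag{3.3}$$
*If $r\le R$, then*
$$F_\theta(y)=\Lambda_b(y)\frac{\mu(r)}{\varphi(r)}e(\theta y)+O(e^{-n^{1/5}}).\tag{3.4}$$

*Proof.* Put $q=Wr$, $Z=WM$ and $T=N^{6\delta}$. Then
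$$F_\theta(y)=\frac{e(\theta y)}M\sum_{\substack{y\le v<y+Z\\ v\equiv y\ (W)}}\Lambda(v)e(-\theta v).$$
The $v$ not coprime to $q$ contribute $O(n^2/M)$. This settles the case $(y,b)>1$.

Otherwise, expand $1_{v\equiv y\,(W)}e(-\theta v)$ on the units in characters modulo $q$. By the bound for Gauss sums, the coefficients are at most $\sqrt r/\varphi(q)$ in modulus. The principal coefficient is $\mu(r)/\varphi(q)$. The explicit formula [D, §19] gives
$$\sum_{y\le v<y+Z}\Lambda(v)\chi(v)=1_{\chi=\chi_0}Z+O\Big(Z\sum_{|\gamma|\le T}N^{\beta-1}+\frac{Nn^2}T\Big).$$
Since $qN/(TZ)\ll N^{-\delta}$, we get
$$F_\theta(y)=\Lambda_b(y)\frac{\mu(r)}{\varphi(r)}e(\theta y)+O\Big(\frac{\sqrt r}{\varphi(r)}\Big[\sum_\chi\sum_{|\gamma|\le T}N^{\beta-1}+n^2N^{-\delta}\Big]\Big).$$

Suppose all these zeros have $1-\beta\ge\eta$. Split the range of $\beta$ into intervals of length $1/n$ and use (3.1), noting that $(qT)^3\le N^{1/2}$. The double sum is then $O(n^{14}N^{-\eta/2})$. Taking $\eta=0$ proves (3.3).

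If $r\le R$, a real character modulo $q$ has conductor at most $8br\ll n^{100}$. By Siegel's theorem its real zeros satisfy $1-\beta\gg n^{-1/2}$. Together with (3.2), this allows $\eta\gg(n\log n)^{-3/4}$, which proves (3.4). ∎

Let $n'=\lfloor n/2\rfloor$ and let $V$ be the block $[w,w+n')$. Call a position $j$ *active* for $\theta$ if $\|b^j\theta\|\ge b^{-2}$. Call $\theta$ *sparse* if fewer than $\lambda n'$ positions of $V$ are active.

**Lemma 5.** *If $\lambda=\lambda(b)$ is small enough and $2\le Y\le2B$, then $\Theta(Y)$ has $O(nY^{1/5})$ sparse elements.*

*Proof.* Let $s=\lceil2\log_bY\rceil$. If $\theta$ is sparse, some block $[j,j+s)\subset V$ has at most $2\lambda s$ active positions. Write the fractional part of $b^j\theta$ as $0.d_1d_2\ldots$ in base $b$. If $j+i$ is inactive, then $d_{i+1}=d_{i+2}$. So the word $d_1\ldots d_s$ has at most $2\lambda s$ changes of digit. For small $\lambda$, the number of such words is at most
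$$b\Big(\frac{eb}{2\lambda}\Big)^{2\lambda s}\ll b^{s/10}\ll Y^{1/5}.$$
By the separation of $\Theta(Y)$, the word and $j$ determine $\theta$. ∎

By (3.3), Lemma 5 and a dyadic decomposition,
$$\sum_{\theta\text{ sparse},\ r(\theta)>R}|F_\theta(y)|\ll n^{15}R^{-1/5}=n^{-5}\qquad(N\le y<2N).\tag{3.5}$$

Now let $\theta$ not be sparse. From (2.1), for $0\le v<b^{n'}$,
$$F_\theta(y+Wv)=e(\theta Wv)F_\theta(y)+O(nN^{-1/3}).$$
Therefore
$$F_\theta(N+x)=G(x)\prod_{j\in V}e(\theta b^jx_j)+O(nN^{-1/3}),$$
where $G\ll n$ does not depend on the digits in $V$.

The squared Fourier coefficients of the product form a probability distribution. Under it, the level is a sum of independent Bernoulli variables with means
$$1-\Big|\frac1b\sum_{0\le a<b}e(\theta b^ja)\Big|^2\qquad(j\in V).$$
At an active position this mean is at least some $\kappa=\kappa(b)>0$. If $c\le\kappa\lambda/5$, Chernoff's inequality gives
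$$\|\Pi_{cn}[F_\theta(N+\cdot)]\|_\Omega\ll n\big(e^{-\kappa\lambda n/40}+N^{-1/3}\big).\tag{3.6}$$

Take $\delta\le\kappa\lambda/100$. Then the sum of (3.6) over at most $B^2$ values of $\theta$ is exponentially small in $n$. Finally fix $c$ so that (2.3) and (3.6) hold. Using (3.4) for $r(\theta)\le R$, and (3.5), (3.6) for the other $\theta$, we obtain Proposition 3.

## 4. Sieve Estimates

Let $k=100$ and $L=\lfloor cn/(20k)\rfloor$. Divide the positions $1,\dots,kL$ into blocks $I_1,\dots,I_k$ of length $L$. For $\mathbf j\in I_1\times\dots\times I_k$, let $x^{\mathbf j}$ be obtained from $x$ by adding 1 modulo $b$ to each of the digits at $j_1,\dots,j_k$. The operator
$$\mathcal Tf(x)=\mathbb E_{\mathbf j}f(x^{\mathbf j})$$
is a convolution on $(\mathbb Z/b)^n$ by a probability measure.

Let $Q(u)$ be the cube on which the digits at $0,\dots,kL$ form a given word $u$. On $Q(u)$ we have $x^{\mathbf j}=x+h_{\mathbf j}$, where
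$$h_{\mathbf j}=\sum_i\epsilon_{j_i}b^{j_i}$$
and $\epsilon_j\in\{1,1-b\}$ depends only on $u$ and $j$. The $L^k$ integers $h_{\mathbf j}$ are distinct and differ by less than $N$. On $Q(u)$, the operator $\mathcal T$ multiplies $e(\theta x)$ by $\eta_u(\theta)=\mathbb E_{\mathbf j}e(\theta h_{\mathbf j})$.

Put $A(r)=\mu^2(r)3^{\omega(r)}/\varphi(r)$ and
$$\Sigma(Y)=\sum_{\theta\in\Theta(N),\ r(\theta)>Y}A(r(\theta))^2|\eta_u(\theta)|^2.$$
The following is a quantitative form of Romanoff's argument [R].

**Lemma 6.** *Uniformly in $u$,*
$$\Sigma(Y)\ll n^{-60}\qquad(\log Y\ge n^{1/500}),\tag{4.1}$$
$$\Sigma(Y)\ll(\log Y)^{-100}+n^{-9/10}\qquad(Y\ge2).\tag{4.2}$$

*Proof.* Let $v(r)=\mu^2(r)36^{\omega(r)}/r$, so that $rA(r)^2\le v(r)$. Let $h,h'$ be independent copies of $h_{\mathbf j}$. By orthogonality,
$$\Sigma(Y)\le\sum_{Y<r\le N,\ (r,b)=1}v(r)\,\mathbb P(r\mid h-h').$$
Put $\sigma=1/1000$. An integer $0<|a|<b^s$ has $O(s)$ prime factors. Hence
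$$\sum_{r\mid a}v(r)\ll(\log2s)^{36},\tag{4.3}$$
$$\sum_{r\mid a,\ r>Y}v(r)\le Y^{-\sigma}\prod_{p\mid a}(1+36p^{\sigma-1})\le Y^{-\sigma}e^{Cs^\sigma}.\tag{4.4}$$
The event $h=h'$ contributes $O(L^{-k}n^{36})$. Applying (4.4) to $a=h-h'\neq0$ proves (4.1).

For (4.2) it remains to treat $Y<r\le\exp(n^{2\sigma})$. Let $t(r)$ be the order of $b$ modulo $r$. For squarefree $r$ and either value of $\epsilon$, the residue of $\epsilon b^j$ modulo $r$ determines $j$ modulo $t(r)$, since $b\equiv1$ modulo each prime dividing $\epsilon$. Conditioning on everything except $j_1$, we get
$$\mathbb P(r\mid h-h')\le2/t(r)+2/L.$$
The term $2/L$ contributes $O(n^{72\sigma-1})$.

Let $s=\lceil(\log Y)^{1/(2\sigma)}\rceil$. By (4.4) with $a=b^t-1$, the $r$ with $t(r)\le s$ contribute
$$\ll sY^{-\sigma}e^{Cs^\sigma}\ll Y^{-\sigma/2}.$$
The $r$ with $S<t(r)\le2S$ divide $\prod_{t\le2S}(b^t-1)$, so by (4.3) they contribute $O((\log2S)^{36}/S)$. Summing over $S=s,2s,4s,\dots$ gives $O(s^{-1/2})$. This proves (4.2). ∎

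Next we use Selberg's majorant in its Fourier form (cf. [R-R]). Let $z=N^{1/20}$, $G=\sum_{q\le z}\mu^2(q)/\varphi(q)\gg n$, and
$$\nu(y)=\frac1G\Big(\sum_{q\le z}\frac{\mu(q)}{\varphi(q)}c_q(y)\Big)^2.$$
At primes $y>z$ we have $\nu(y)=G$. Thus $\vartheta\ll\nu$ on $[N,bN)$.

Expanding the square with $c_p^2=(p-1)+(p-2)c_p$ gives
$$\nu=\sum_{q\le z^2}\nu_qc_q,\qquad|\nu_q|\le A(q).\tag{4.5}$$
Indeed, in the term indexed by $(q_1,q_2)$, a prime $p\mid q$ divides $q_1$ only, $q_2$ only, or both. Each choice has weight at most $1/(p-1)$. The remaining primes divide both and have weight $1/(p-1)$, and the sum over their product is at most $G$.

When the last digit of $y$ is fixed, so is $c_q(y)$ for $q\mid b$. Then (4.5) becomes a sum over $r\le z^2$ coprime to $b$, with coefficients $O(A(r))$.

Call $P(x)=\sum_{\theta\in\Theta(Y)}\gamma_\theta e(\theta x)$ *admissible of height $Y$* if
$$\sum|\gamma_\theta|^2\le C_0,\qquad\sum_{r(\theta)>Y'}|\gamma_\theta|^2\le C_0\big((\log Y')^{-100}+n^{-9/10}\big)\quad(Y'\ge2).\tag{4.6}$$
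Here $C_0=C_0(b)$ is a constant large enough for the next lemma. Truncation to a smaller height preserves admissibility.

Let $\tilde x$ be $x$ with its last digit replaced by 1, and define
$$g(x)=\mathbb E_{\mathbf j}\,\vartheta(N+\tilde x^{\mathbf j}).\tag{4.7}$$
If $g(x)>0$, then $x$ is within distance $k+1$ of some $x'\in\Omega$ with $N+x'$ prime.

**Lemma 7.** *(a) There are functions $H_0,E_0$ on $\Omega$ such that on each $Q(u)$*
$$g=P_u+H_0+E_0,\qquad0\le g\le P'_u.$$
*Here $H_0$ has levels $\ge cn-1$, $\|H_0\|_\Omega\ll R$ and $\|E_0\|_\Omega\ll n^{-5}$. The function $P_u$ is admissible of height $R$, with $\gamma_0=b/\varphi(b)$. The function $P'_u$ is admissible of height $z^2$. If $\log Y\ge n^{1/500}$, its part with $r(\theta)>Y$ has norm $O(n^{-30})$ on $Q(u)$.*

*(b) Let $1\le a<b$, and let $S$ be a set of $\eta N/n$ primes in $[aN,(a+1)N)$. The points of $\Omega$ within distance $k$ of $S-aN$ have measure $\gg\eta^2$.*

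*Proof.* Proper prime powers are negligible, and $\Lambda^\sharp\ll R$. By Proposition 3, $\vartheta(N+\cdot)$ is therefore the sum of $\Lambda^\sharp(N+\cdot)$, a function of norm $O(R)$ with levels $>cn$, and a function of norm $O(n^{-5})$.

Apply $\mathcal T$ and substitute $\tilde x$ for $x$. This lowers levels by at most 1 and increases norms by a factor at most $\sqrt b$. The three terms give $P_u,H_0,E_0$. The same operations applied to a constant multiple of $\nu$ give $P_u'$. The coefficients of $P_u$ and $P'_u$ are $O(A(r(\theta))|\eta_u(\theta)|)$, so Lemma 6 and (1.1) prove (a).

For (b), the function $\mathcal T[(\vartheta1_S)(aN+\cdot)]$ has mean $\gg\eta$. It is $O(\mathcal T[\nu(aN+\cdot)])$, so its norm is $O(1)$ on every $Q(u)$, as above. By Cauchy–Schwarz its support has measure $\gg\eta^2$. ∎

## 5. Multi-scale Analysis (I)

Let $m_*$ be a perfect square, large in terms of $b$. From now on, $n$ is also large in terms of $m_*$; implied constants still depend only on $b$.

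The *scales* are the numbers $m_*,m_*^2,m_*^4,\dots$. For a scale $m$, an *$m$-cube* is a cube whose free set is a union of $\sqrt m$ disjoint blocks of length $\sqrt m$.

Let $m>m_*$ and put $m'=\sqrt m$. A *random child* of an $m$-cube is formed as follows. Cut its blocks into blocks of length $\sqrt{m'}$, keep $\sqrt{m'}$ of these free, chosen at random, and assign the other free digits at random. The child is an $m'$-cube.

Put
$$Y(m)=b^{\sqrt m/4},\qquad\alpha(m)=\frac c2-2m^{-1/8}>0.$$
An $m$-cube $Q\subset\Omega$ is *good* if $m\le n^{1/19}$ and on $Q$ we can write
$$g=P+H+E,\qquad0\le g\le|P'|+|E'|,\tag{5.1}$$
where

- $P,P'$ are admissible of height $Y(m)$, and $P$ has $\gamma_0=b/\varphi(b)$;
- $H$ has levels $\ge\alpha(m)m$;
- $\|E\|^2_Q\le m^{-16}$ and $\|E'\|_Q^2\le m^{-16}$.

By (1.1), these conditions imply
$$\|H\|_Q\le\|g\|_Q+\|P\|_Q+\|E\|_Q\ll1.\tag{5.2}$$
The majorant is carried along in (5.1) so that (5.2) holds with the same constant at all scales.

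**Lemma 8.** *(a) Let $m$ be a scale with $n^{1/50}\le m\le n^{1/19}$. Take a family of disjoint blocks of length $\sqrt m$ in $[cn/10,n)$ which covers all but at most $cn/3$ of the $n$ positions. Choose $\sqrt m$ of them at random as a free set, and choose the other digits at random. The resulting cube is good with probability at least $1-n^{-2}$.*

*(b) If $m>m_*$, a random child of a good $m$-cube is good with probability at least $1-m^{-7}$.*

*(c) A good $m_*$-cube contains a point where $g>0$.*

*Proof.* (a) The random cube $Q$ lies in a single $Q(u)$. Take $P=P_u$, noting that $R\le Y(m)$. Let $P'$ be the truncation of $P_u'$ at height $Y(m)$, and let $E'=P_u'-P'$.

Every $\xi$ occurring in $H_0$ is nonzero on at least a proportion $c/2$ of the union of the blocks. Apply Lemma 2 to $H_0$ with $t=\sqrt m$ and $\tau=m^{-1/8}$. This gives $H$, and we let $E$ be the remainder plus $E_0$. By Lemma 7,
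$$\mathbb E\big(\|E\|_Q^2+\|E'\|_Q^2\big)\ll n^{-10}+R^2e^{-2m^{1/4}}+n^{-60}\ll n^{-10}.$$
Since $m^{16}\le n$, Markov's inequality proves (a).

(b) Apply Lemma 2 to $H$ with $t=\sqrt{m'}$ and $\tau=m'^{-1/8}$. Since $m_*$ is large, $\alpha(m)-\tau\ge\alpha(m')$.

Truncate $P$ and $P'$ at height $Y(m')$. Add the discarded parts of $H$ and $P$ to $E$, and add the modulus of the discarded part of $P'$ to $|E'|$. We estimate the discarded parts of $P,P'$ by (4.6) and by (1.1) on the parent cube, and that of $H$ by Lemma 2 and (5.2). The expected squared norms of the new errors on the child are then
$$\ll m^{-16}+(\log Y(m'))^{-100}+n^{-9/10}+e^{-2m'^{1/4}}\ll m^{-16}.$$
Here we used $\log Y(m')\gg m^{1/4}$ and $m\le n^{1/19}$. These squared norms exceed $m'^{-16}=m^{-8}$ with probability $O(m^{-8})$, which is at most $m^{-7}$.

(c) We have $\mathbb E_QH=0$. By (1.2), (4.6) and Cauchy–Schwarz,
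$$\mathbb E_Q\,g\ge1-C_0^{1/2}Y(m_*)^2b^{-\sqrt{m_*}}-m_*^{-8}>0.\qquad∎$$

## 6. Multi-scale Analysis (II)

We now let $n$ vary and regard it as time. Give $X=(\mathbb Z/b)^{\mathbb N}$ the uniform product measure. For $x=(x_0,x_1,\dots)\in X$ put
$$\pi_n(x)=\sum_{i<n}x_ib^i\quad\text{(left steps)},\qquad\pi_n(x)=\sum_{i<n}x_ib^{n-1-i}\quad\text{(right steps)}.$$
In either case, $b^{n+1}+\pi_{n+1}(x)$ arises from $b^n+\pi_n(x)$ by writing a digit at the appropriate end and changing at most one digit. Let
$$\mathcal P_n=\{x\in X:\ b^n+\pi_n(x)\text{ is prime}\}.$$
An $m$-cube in $X$ with free set in $[0,n)$ is *$n$-good* if its image under $\pi_n$ is good. The map $\pi_n$ respects blocks and children.

Put $D=m_*+k+1$, and let $n_0$ be large in terms of $b$ and $m_*$. Define the *accessible* sets by $\mathcal A_n=\mathcal P_n$ for $n\le2n_0$, and
$$\mathcal A_{n+1}=\{z\in\mathcal P_{n+1}:\ d(z,\mathcal A_n)\le2D+1\}\qquad(n\ge2n_0).\tag{6.1}$$
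For every $n$, the set $\mathcal A_{n+1}$ contains the right side of (6.1). Put
$$U_n=\{x:\ d(x,\mathcal A_n)\le D\},\qquad U_n^+=\{x:\ d(x,\mathcal A_n)\le D+1\}.$$
These sets depend only on the first $n$ coordinates. Up to time $s$ we may therefore work in $(\mathbb Z/b)^s$.

For a scale $m$, let $\sigma(m)$ be the sum of $3/\ell$ over the scales $\ell\le m$. Then $\sigma(m)\le6/m_*\le1/4$.

**Lemma 9.** *Let $Q$ be an $m$-cube which is $n$-good for all $t<n\le s$, where $s-t\ge m^4$. If $|U_t^+|_Q\ge\sigma(m)$, then $|U_s|_Q\ge1-\sigma(m)$.*

*Proof.* We use induction on the scale. Let $m=m_*$. By Lemma 8(c), some $z\in\mathcal P_{t+1}$ is within distance $D$ of every point of $Q$. Since $Q$ meets $U_t^+$, we have $d(z,\mathcal A_t)\le2D+1$. Hence $z\in\mathcal A_{t+1}$ and $Q\subset U_{t+1}$. Repeating this gives $Q\subset U_s$.

Let $m>m_*$. Since $U_n\subset U_n^+$ and $1-\sigma(m)\ge\sigma(m)$, we may subdivide the time interval and assume $s-t\le2m^4$.

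Call a child *safe* if it is $n$-good for all $t<n\le s$. By Lemma 8(b), there is a free set for which the proportion of unsafe children is at most $2m^{-3}$. Fix it. The children with this free set partition $Q$ and are indexed by $(\mathbb Z/b)^{m-m'}$. Two of them are *adjacent* if their indices differ in one coordinate.

Let $A_0$ be the set of safe children $Q'$ with $|U_t^+|_{Q'}\ge\sigma(m')$. Then
$$|A_0|\ge\sigma(m)-\sigma(m')-2m^{-3}\ge1/m.$$
Let $A_{i+1}$ consist of $A_i$ and the safe children adjacent to it, and put $t_i=t+(i+1)m'^4$. We claim that
$$|U_n|_{Q'}\ge1-\sigma(m')\qquad(Q'\in A_i,\ t_i\le n\le s).\tag{6.2}$$
For $i=0$ this is the lemma at scale $m'$. Suppose it holds for $i$, that $t_{i+1}\le s$, and that $Q''$ is safe and adjacent to $Q'\in A_i$. Changing one digit maps $U_{t_i}\cap Q'$ injectively into $U_{t_i}^+\cap Q''$. Thus
$$|U_{t_i}^+|_{Q''}\ge1-\sigma(m')\ge\sigma(m').$$
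The lemma at scale $m'$, started at time $t_i$, now gives (6.2) for $i+1$.

As long as $|A_i|\le1-1/m$, Lemma 3 gives $|\partial A_i|\gg m^{-3/2}$. Hence
$$|A_{i+1}|-|A_i|\ge|\partial A_i|-2m^{-3}\ge2m^{-2}.$$
So $|A_i|>1-1/m$ for some $i\le m^2/2$. For this $i$ we have $t_i\le t+m^4\le s$, and (6.2) gives
$$|U_s|_Q\ge1-1/m-\sigma(m')\ge1-\sigma(m).\qquad∎$$

**Lemma 10.** *For every $s>2n_0$ we have $|U_s|\ge1-7/m_*$.*

*Proof.* For $s\ge n_0$ let $t=s-\lceil s^{4/5}\rceil$, and let $m$ be the unique scale in $(s^{1/40},s^{1/20}]$. Pack the coordinates in $[cs/8,(1-c/8)s)$ with consecutive blocks of length $\sqrt m$. For each $t\le n\le s$, the images of these blocks under $\pi_n$ satisfy the hypotheses of Lemma 8(a). This holds for both definitions of $\pi_n$.

First let $n_0\le s\le2n_0$. Choose an $m$-cube as in Lemma 8(a), and pass to random children down to scale $m_*$. By Lemma 8(a),(b), the last cube is $s$-good with probability at least $1/2$. In that case it lies in $U_s$, by Lemma 8(c) and $\mathcal A_s=\mathcal P_s$. A random point of the last cube is uniform in $X$. Hence $|U_s|\ge1/2$.

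Now let $s>2n_0$. Then $n_0\le t<s$, so by induction $|U_t|\ge1/2$. Call an $m$-cube safe if it is $n$-good for all $t<n\le s$. By Lemma 8(a), there is a free set for which the proportion of unsafe cubes is at most $(s-t)t^{-2}\le1/s$. The cubes with this free set are indexed by $(\mathbb Z/b)^{s-m}$.

Let $A_0$ be the set of safe cubes $Q$ with $|U_t^+|_Q\ge\sigma(m)$. Then
$$|A_0|\ge1/2-\sigma(m)-1/s\ge1/5.$$
Define $A_i$ by adding safe adjacent cubes, as before. The argument for (6.2), now using Lemma 9 at scale $m$, shows that $|U_s|_Q\ge1-\sigma(m)$ for $Q\in A_i$, provided $(i+1)m^4\le s-t$.

While $|A_i|\le1-1/m_*$, Lemma 3 gives $|\partial A_i|\gg1/(m_*\sqrt s)$. Since $s$ is large in terms of $m_*$,
$$|A_{i+1}|-|A_i|\ge|\partial A_i|-1/s\ge s^{-11/20}.$$
Thus $|A_i|>1-1/m_*$ for some $i\le s^{11/20}$. For this $i$,
$$(i+1)m^4\le2s^{3/4}\le s-t.$$
Therefore $|U_s|\ge1-1/m_*-\sigma(m)\ge1-7/m_*$. ∎

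It remains to choose the parameters. Put
$$K=\max(2n_0+2,\ 2D+2).$$
By Bertrand's postulate there is a prime of every length at least 2. So every prime with between 3 and $2n_0+2$ digits is reached from 2 by $K$-steps, all digits being allowed to change. By (6.1) and induction, so is $b^n+\pi_n(z)$ for every $z\in\mathcal A_n$ with $n\ge2n_0$.

Let $n\ge2n_0+2$ and $1\le a<b$. Let $S$ be the set of primes in $[ab^n,(a+1)b^n)$ which cannot be reached. Suppose that $x\in U_{n-1}$ and that $\pi_n(x)$ is within distance $k$ of $p-ab^n$ for some $p\in S$. Choose $z\in\mathcal A_{n-1}$ with $d(x,z)\le D$. Then $p$ arises from the reachable prime $b^{n-1}+\pi_{n-1}(z)$ by adding a digit and making at most $D+k+2\le K$ changes. This contradicts $p\in S$.

By Lemma 10, the $k$-neighborhood of $S-ab^n$ therefore has measure at most $7/m_*$. Lemma 7(b) gives
$$\#S\ll m_*^{-1/2}\,\frac{b^n}n.\tag{6.3}$$
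There are $\gg b^n/n$ primes with $n+1$ digits. Summing (6.3) over $a$ and taking $m_*\ge C(b)\varepsilon^{-2}$ proves Theorem 1.
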